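\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}[section]
\newtheorem{mcor}[mthm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conv}[mthm]{Convention}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Homeo}{\textup{Homeo}^+}
\newcommand{\Supp}{\textup{Supp}}

\begin{document}

\title[Simple groups of homeomorphisms of prescribed rank]{Simple groups of homeomorphisms of the real line with a prescribed number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every integer $r\geq 3$ is the minimal number of generators of a simple group of orientation preserving homeomorphisms of $\R$. The group can be chosen to contain any given countable left orderable group. In particular, finitely generated simple left orderable groups need not be $2$-generated. The obstruction is topological. Each of our groups has a compact family of actions on $\R$ without global fixed points, and Borsuk's theorem on the degree of odd maps forces any $r-1$ elements to share a fixed point in one of these actions.
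\end{abstract}

\maketitle

\section{Introduction}

Hyde and Lodha \cite{HL} answered a question of Rhemtulla by constructing finitely generated simple groups of homeomorphisms of $\R$, or equivalently, finitely generated simple left orderable groups. Further families were found by Matte Bon and Triestino \cite{MT} and by Hyde, Lodha and Rivas \cite{HLR}, and finitely presented examples appear in \cite{HL2}. Darbinyan and Steenbock \cite{DS} proved that every countable left orderable group embeds in a finitely generated simple left orderable group.

Once finite generation is known to be possible, the next question is how many generators are needed. The \emph{rank} of a group is the least cardinality of a generating set. Every finite simple group has rank at most $2$. For infinite simple groups this fails: Guba \cite{Guba} constructed a finitely generated simple group whose $2$-generated subgroups are all free, and Osin and Thom \cite{OT} obtained simple groups of large rank by controlling the first $\ell^2$-Betti number. These constructions use small cancellation theory, and they provide no left order. For simple groups that arise from dynamics, the known results point the other way. Bleak, Elliott and Hyde \cite{BEH} showed that every finitely generated simple vigorous group of homeomorphisms of the Cantor set is $2$-generated (see also \cite{BDHH}).

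In this article we show that on the real line there is no bound on the rank, and that in fact the rank can be prescribed. To our knowledge, no finitely generated simple left orderable group was previously shown to need more than two generators.

\begin{mthm}\label{main1}
Let $r\geq 3$ be an integer and let $\Lambda$ be a countable left orderable group. There is a simple group $G<\Homeo(\R)$ of rank exactly $r$ that contains an isomorphic copy of $\Lambda$.
\end{mthm}

The lower bound on the rank comes from the following dynamical property.

\begin{mthm}\label{main2}
The group $G$ in Theorem \ref{main1} can be chosen so that the following holds. For any $r-1$ elements of $G$, there is a faithful action of $G$ on $\R$ by orientation preserving homeomorphisms, without global fixed points, in which these elements have a common fixed point.
\end{mthm}

Given a faithful action and a point $x_0$, extend $x_0$ to a dense sequence $x_0,x_1,\ldots$ and compare two group elements at the first term on which they differ. This defines a left order for which the stabilizer of $x_0$ is convex. So Theorem \ref{main2} has an order theoretic consequence.

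\begin{mcor}
For each $k\in\mathbf{N}$ there is a finitely generated simple left orderable group in which any $k$ elements lie in a subgroup that is proper and convex for some left order.
\end{mcor}

There are continuum many isomorphism types of finitely generated left orderable groups \cite{HL}, and a countable group has only countably many finitely generated subgroups. Varying $\Lambda$ therefore gives the following.

\begin{mcor}
For each $r\geq 3$ there are continuum many isomorphism types of simple left orderable groups of rank $r$.
\end{mcor}

We now describe the idea. Suppose that a group has a continuous family of actions on $\R$, indexed by the points $v$ of the sphere $\Sp^n$, and that the action indexed by $-v$ is the mirror image of the one indexed by $v$. The displacement of the origin under a group element is then an odd function on $\Sp^n$. By the Borsuk--Ulam theorem, any $n$ elements fix the origin in one of the actions. The translation actions of $\Z^{n+1}$ form such a family, but they owe their existence to the abelianization. For a simple group, all the actions in the family must be faithful. We achieve this by arranging that each of them is a limit of translates of every other one. We also arrange that a long translation along the line nearly returns the sphere to itself with the opposite orientation. This raises the lower bound on the rank from $n+1$ to $n+2$, which is exactly the number of generators that our construction uses.

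Several ingredients come from earlier work. Reflection symmetric labellings of the line were introduced in \cite{HL}, where there are finitely many labels; ours take values in a sphere. The viewpoint of groups acting along a minimal flow is that of \cite{Deroin} and \cite{MT}, and reflections were incorporated into it in \cite{LM}. Our proof of simplicity follows the plan used for the first family in \cite{HLR}: we find an element of a given normal subgroup that advances a whole cross section, and then take a double commutator. The encoding of countably many elements into two generators uses the sparse products of B.~H.~Neumann and H.~Neumann \cite{NN} and the infinite product trick found in \cite{Mather}; compare \cite{LRM}. The new points are the use of degree theory to bound the rank, and the construction of simple groups that attain the bound.

We do not treat rank $2$, and we make no claim that our groups are finitely presented.

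\begin{conv}
Groups act on the left. We write $[f,g]=fgf^{-1}g^{-1}$, and $H'$ for the commutator subgroup of $H$. The support $\Supp(f)$ is the set of points moved by $f$. Throughout, $n=r-2\geq 1$, and $u^0,\ldots,u^n$ denote the coordinates of a point $u\in\Sp^n\subset\R^{n+1}$.
\end{conv}

\section{The lower bound}

In this section we define a large group $\HH$ of homeomorphisms of a space that is foliated by lines. We then show that a subgroup of $\HH$ without a global fixed point needs at least $n+2$ generators.

\subsection{Preliminaries}

A \emph{labelling} is a sequence $\omega=(\omega_k)_{k\in\Z}$ of points of $\Sp^n$. The space of labellings carries the product topology. We define the shift $\sigma\omega$ and the mirror image $\omega^*$ of a labelling by
$$(\sigma\omega)_k=\omega_{k+2}\qquad\qquad (\omega^*)_k=-\omega_{-k}.$$
Note that $(\sigma\omega)^*=\sigma^{-1}(\omega^*)$.

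\begin{lem}\label{labellings}
There exist a compact set $\Omega$ of labellings, invariant under $\sigma^{\pm1}$ and $*$, a continuous map $v\mapsto\omega^v$ from $\Sp^n$ to $\Omega$, and a matrix $A\in \textup{O}(n+1)$ of determinant $-1$, such that:
\begin{enumerate}
\item $(\omega^v)^*=\omega^{-v}$ for all $v\in\Sp^n$.
\item There are integers $m_j$ such that $\sigma^{m_j}\omega^v\to\omega^{Av}$ as $j\to\infty$, uniformly in $v$.
\item Every $\sigma$-orbit is dense in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $A_1,\ldots,A_q$ that generate a dense subgroup of $\textup{O}(n+1)$, with $A=A_1$ of determinant $-1$. A closed subsemigroup of a compact group is a subgroup, so the positive words in $A_1,\ldots,A_q$ are already dense. Let $M=2q+3$. Every integer has a unique finite expansion $k=\sum_{i\geq 0}d_iM^i$ with digits $|d_i|\leq q+1$. Define
$$Q_0=Q_{\pm1}=id\qquad Q_{\pm(i+1)}=A_i\quad(1\leq i\leq q)\qquad R_k=Q_{d_0}Q_{d_1}Q_{d_2}\cdots$$
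Then $R_{-k}=R_k$, and $R_{k+M^jm}=R_kR_m$ whenever $|k|<M^j/2$ and $m\in\Z$. Put $\omega^v_k=R_kv$, and let $\Omega$ be the closure of $\{\sigma^m\omega^v\mid m\in\Z,\ v\in\Sp^n\}$. Part $(1)$ is immediate, and it implies that $\Omega$ is invariant under $*$. Moreover,
\begin{equation}\label{blocks}
\omega^v_{k+M^jm}=\omega^{R_mv}_k\qquad\text{ whenever }|k|<M^j/2.
\end{equation}
Since $R_2=A$, taking $m=2$ gives part $(2)$ with $m_j=M^j$.

For part $(3)$, fix $w\in\Sp^n$, $j\in\mathbf{N}$ and $\epsilon>0$. Choose $l$ such that the positive words of length at most $l$ are $\epsilon$-dense in $\textup{O}(n+1)$ for the operator norm. Let $v\in\Sp^n$, and prescribe the digits $d_i$ of an integer $m$ for all $i>l$ in any way. We can then choose $d_0,\ldots,d_{l-1}$ so that $|R_mv-w|\leq\epsilon$ for both $d_l=0$ and $d_l=1$. Since $M$ is odd, one of these two choices makes $m$ even. So for every $v$, any $2M^{l+1}$ consecutive integers include an even $m$ with $|R_mv-w|\leq\epsilon$. For such an $m$, equation \eqref{blocks} shows that $\sigma^{M^jm/2}\omega^v$ belongs to the closed set
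$$C=\{\omega\in\Omega\mid |\omega_k-\omega^w_k|\leq\epsilon\text{ for all }|k|<M^j/2\}.$$
Hence there is an $L\in\mathbf{N}$ such that $\bigcup_{0\leq i\leq L}\sigma^{-i}C$ contains every $\sigma^m\omega^v$. This union is closed, so it equals $\Omega$, and every orbit meets $C$. As $w,j,\epsilon$ were arbitrary, every orbit closure contains every $\omega^w$, and so equals $\Omega$.
\end{proof}

Let $Y=\Omega\times\R$, and define homeomorphisms of $Y$ by
$$T(\omega,x)=(\sigma\omega,x-2)\qquad\qquad \rho(\omega,x)=(\omega^*,-x).$$
They generate an infinite dihedral group, which permutes the strips $\Omega\times(k,k+1)$, $k\in\Z$, simply transitively.

\begin{defn}
Let $\HH$ be the group of homeomorphisms of $Y$ that commute with $T$ and $\rho$ and have the form
$$g(\omega,x)=(\omega,g_\omega(x))\qquad\text{ with }g_\omega\in\Homeo(\R).$$
The \emph{displacement} of $g\in\HH$ is the function $\delta_g(\omega,x)=g_\omega(x)-x$.
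\end{defn}

For each $\omega\in\Omega$, the map $g\mapsto g_\omega$ is an action of $\HH$ on $\R$. Displacements are continuous, and they satisfy
\begin{equation}\label{symmetry}
\delta_g\circ T=\delta_g\qquad\qquad\delta_g\circ\rho=-\delta_g.
\end{equation}

\begin{lem}\label{basic}
Let $g\in\HH$.
\begin{enumerate}
\item The family $\{g_\omega\mid\omega\in\Omega\}$ is uniformly equicontinuous.
\item If $g\neq id$, then for every $\omega\in\Omega$ the homeomorphism $g_\omega$ moves some point to the right and some point to the left. In particular, each action $g\mapsto g_\omega$ is faithful.
\end{enumerate}
\end{lem}

\begin{proof}
Part $(1)$ holds because $\delta_g$ is $T$-invariant and $\Omega\times[0,4]$ is compact. If $g\neq id$, then by \eqref{symmetry} the open sets $\{\delta_g>0\}$ and $\{\delta_g<0\}$ are nonempty and $T$-invariant. By part $(3)$ of Lemma \ref{labellings}, each of them meets every line $\{\omega\}\times\R$.
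\end{proof}

\subsection{Common fixed points}

Recall Borsuk's theorem \cite[Proposition 2B.6]{Hatcher}: a continuous map $f:\Sp^n\to\R^{n+1}\setminus\{0\}$ satisfying $f(-v)=-f(v)$ has odd degree.

\begin{prop}\label{fixedpoint}
Any $n+1$ elements of $\HH$ have a common fixed point in $Y$.
\end{prop}

\begin{proof}
Suppose that $g_0,\ldots,g_n\in\HH$ have no common fixed point. Then $\Delta=(\delta_{g_0},\ldots,\delta_{g_n})$ maps $Y$ into $\R^{n+1}\setminus\{0\}$. For $x\in\R$ define
$$f_x:\Sp^n\to\R^{n+1}\setminus\{0\}\qquad f_x(v)=\Delta(\omega^v,x).$$
These maps are homotopic to one another, so they have a common degree $d$. By \eqref{symmetry} and part $(1)$ of Lemma \ref{labellings}, the map $f_0$ is odd. Hence $d$ is odd.

On the other hand, \eqref{symmetry} and part $(2)$ of Lemma \ref{labellings} give
$$f_{2m_j}(v)=\Delta(\sigma^{m_j}\omega^v,0)\longrightarrow\Delta(\omega^{Av},0)=f_0(Av)$$
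uniformly in $v$. So for large $j$, the straight line homotopy from $f_{2m_j}$ to $f_0\circ A$ avoids $0$. Since $\det A=-1$, we obtain $d=-d$. This contradicts the fact that $d$ is odd.
\end{proof}

\section{The simple groups}

It remains to find a simple subgroup of $\HH$ that contains $\Lambda$, has no global fixed point, and is generated by $n+2$ elements.

\subsection{Preliminaries}

For an interval $L\subset(0,1)$ we write
$$\widetilde L=\Omega\times(\pm L+2\Z)\qquad\qquad \HH(L)=\{g\in\HH\mid\Supp(g)\subset\widetilde L\}.$$
Thus $\widetilde L$ is the union of the images of $\Omega\times L$ under $\langle T,\rho\rangle$, and an element of $\HH(L)$ is determined by its restriction to $\Omega\times L$. Each $h\in\Homeo[0,1]$ extends uniquely to an element of $\HH$ that acts as $h$ on $\{\omega\}\times[0,1]$ for every $\omega$. We denote this extension by $h$ as well.

We shall use infinite products. If $L_1,L_2,\ldots$ are pairwise disjoint open subintervals of $(0,1)$ and $h_i\in\HH(L_i)$, then $\prod_ih_i$ is an element of $\HH$. Indeed, the lengths of the $L_i$ tend to $0$, so the partial products and their inverses converge uniformly.

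We fix three nested intervals around $\frac12$, namely
$$I=(\tfrac{15}{32},\tfrac{17}{32})\qquad W=(\tfrac{7}{16},\tfrac{9}{16})\qquad U=(\tfrac38,\tfrac58).$$
We also fix $s,\tau\in\Homeo[0,1]$, supported in $W$ and $U$ respectively, such that $s(\inf I)>\sup I$ and $\tau(\inf W)>\sup W$. The intervals $s^k(I)$, $k\in\Z$, are pairwise disjoint, and so are the intervals $\tau^k(W)$.

Let $K<\HH(I)$ be the commutator subgroup of Thompson's group $F$, in its standard action rescaled to $I$. For an open interval $L\subset I$ put $K_L=K\cap\HH(L)$. We use the following standard facts, for which we refer to \cite{CFP}.
\begin{enumerate}
\item $K$ is countable and simple, and its orbits in $I$ are dense.
\item Each $K_L$ is nonabelian. For each $y\in L$, some element of $K_L$ moves $y$ to the right and moves no point of $I$ to the left.
\item Each compact subinterval of $I$ is moved off itself by some element of $K$.
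\end{enumerate}

Since $\Lambda$ is countable and left orderable, it embeds in the group of orientation preserving homeomorphisms of $I$ (see \cite{DNR}). So we regard $\Lambda$ as a subgroup of $\HH(I)$.

We also recall the double commutator trick.

\begin{lem}\label{doublecomm}
Let $N$ be a normal subgroup of a group $G<\HH$, and let $H\leq G$ be supported in a set $Z$. If $g(Z)\cap Z=\emptyset$ for some $g\in N$, then $H'\leq N$.
\end{lem}

\begin{proof}
For $a,b\in H$, the element $c=gb^{-1}g^{-1}$ is supported in $g(Z)$ and so commutes with $a$. Since $bc=[b,g]\in N$, we get $[a,b]=[a,bc]\in N$.
\end{proof}

\subsection{The generators}

Let $t$ be the time one map of the vector field $\sin(2\pi x)\frac{\partial}{\partial x}$ on $\R$. It commutes with $x\mapsto x-2$ and $x\mapsto -x$, so we regard it as an element of $\HH$. It fixes the integers, and the positive powers of $t$ attract each interval $(k,k+1)$ to its midpoint. We fix $m\in\mathbf{N}$ such that $t^m(\overline U)\subset I$.

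Let $\phi^\theta$, $\theta\in\R$, be the flow of a smooth vector field on $\R$ given by an even function that is positive on $(-\frac14,\frac14)$ and zero elsewhere. Then $\phi^\theta(-x)=-\phi^{-\theta}(x)$. For a continuous odd function $f:\Sp^n\to\R$, we define
$$b_f(\omega,k+x)=(\omega,k+\phi^{f(\omega_k)}(x))\qquad k\in\Z,\ |x|\leq\tfrac12.$$
Clearly $b_f$ commutes with $T$. It commutes with $\rho$ because $f((\omega^*)_{-k})=-f(\omega_k)$. So $b_f\in\HH$, and $b_fb_{f'}=b_{f+f'}$. We write $b_0,\ldots,b_n$ for the elements given by the coordinate functions $u^0,\ldots,u^n$. They commute with one another and with $\HH(U)$.

\begin{lem}\label{fragments}
There is a finite set $\mathcal{F}\subset\HH(I)$ such that each of $b_0,\ldots,b_n,t$ is a product of conjugates of elements of $\mathcal{F}$ by elements of $\langle b_0,\ldots,b_n,t\rangle$.
\end{lem}

\begin{proof}
Call an element of $\HH$ \emph{small} if it is conjugate into $\HH(I)$ by an element of $\langle b_0,\ldots,b_n,t\rangle$. We must write each of $b_0,\ldots,b_n,t$ as a product of small elements. If $L$ is a compact subinterval of $(0,1)$, then a power of $t$ maps $L$ into $I$, so all elements of $\HH(L)$ are small.

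Let $\kappa=(2n+2)^{-1/2}$, and for $0\leq j\leq n$ let
$$Z_j=\{(\omega,k+x)\in Y\mid k\in\Z,\ |x|\leq\tfrac14,\ |\omega_k^j|\geq\kappa\}.$$
We claim that every element of $\HH$ supported in $Z_j$ is small. Indeed, $t^{-1}$ maps $[-\frac14,\frac14]$ onto $[-a,a]$ for some $a<\frac14$. If $p\in\mathbf{N}$ is large, then $\phi^\theta$ maps $[-a,a]$ into $[\frac18,\frac14]$ for all $\theta\geq p\kappa$, and into $[-\frac14,-\frac18]$ for all $\theta\leq-p\kappa$. So $b_j^pt^{-1}(Z_j)\subset\widetilde L$ for $L=[\frac18,\frac78]$, which proves the claim.

Every $u\in\Sp^n$ has a coordinate with $|u^j|>\kappa$. Hence there are continuous even functions $\chi_0,\ldots,\chi_n$ on $\Sp^n$ with sum $1$ such that $\chi_j$ vanishes where $|u^j|\leq\kappa$. Now $b_i=\prod_jb_{\chi_ju^i}$, and the $j$-th factor is supported in $Z_j$. This deals with $b_i$.

For $t$, let $\psi^\theta$ be the flow of a smooth vector field given by an odd function that is supported in $[-\frac14,\frac14]$ and equals $\sin(2\pi x)$ near $0$. Then $\psi^\theta(-x)=-\psi^\theta(x)$. So each continuous even function $f:\Sp^n\to\R$ defines an element $c_f\in\HH$ by
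$$c_f(\omega,k+x)=(\omega,k+\psi^{f(\omega_k)}(x))\qquad k\in\Z,\ |x|\leq\tfrac12.$$
The element $c=\prod_jc_{\chi_j}$ is a product of small elements, and it acts as $\psi^1$ around every integer. It follows that $c^{-1}t$ is the identity on a fixed neighbourhood of $\Z$ in every line, and is therefore small.
\end{proof}

Next, we encode a countable set into the commutator subgroup of a $2$-generated group. The generators themselves are among the elements encoded, and this is what will eliminate the abelianization.

\begin{lem}\label{encoding}
For every countable set $\mathcal{X}\subset\HH(I)$ there is an $e\in\HH(U)$ such that, for $E=\langle e,\tau\rangle$,
$$\mathcal{X}\cup\{t^met^{-m},\ t^m\tau t^{-m}\}\subset E'.$$
\end{lem}

\begin{proof}
For $x\in\HH(I)$ let $\widehat x=\prod_{k\geq0}s^kxs^{-k}\in\HH(W)$. Then $[\widehat x,s]=x$. List the elements of $\mathcal{X}\cup\{t^m\tau t^{-m}\}$ as $x_2,x_3,\ldots$, allowing repetitions. Put $y_1=s$ and $y_j=\widehat{x_j}$ for $j\geq2$, and define
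$$e_*=\prod_{j\geq1}\tau^{2^j}y_j\tau^{-2^j}\qquad\qquad U_*=\bigcup_{j\geq1}\tau^{2^j}(W).$$
The element $e_*$ is supported in $\Omega\times(\pm U_*+2\Z)$.

The homeomorphisms $\gamma_k=\tau s^kt^m$, $k\geq0$, map $U$ onto pairwise disjoint subintervals of $\tau(W)\subset U\setminus U_*$. Consequently the sets $w(U_*)\subset U$ are pairwise disjoint as $w$ ranges over the finite positive words in the $\gamma_k$, including the empty word. To see this for two distinct words, cancel their common prefix; then either one of them is empty, or they begin with different letters. We may therefore define
$$e=\prod_wwe_*w^{-1}\in\HH(U).$$
Let $x_0=t^met^{-m}\in\HH(I)$ and $y_0=\widehat{x_0}$. Grouping the nonempty words by their first letter gives
$$e=e_*\prod_{k\geq0}\gamma_ke\gamma_k^{-1}=e_*\,\tau y_0\tau^{-1}=\prod_{j\geq0}\tau^{2^j}y_j\tau^{-2^j}.$$

Let $e_i=\tau^{-2^i}e\tau^{2^i}\in E$. This element is supported over the intervals $\tau^{2^a-2^i}(W)$, $a\geq0$, and over $W$ it agrees with $y_i$. If $i\neq j$, then the equation $2^a-2^i=2^b-2^j$ has the single solution $a=i$, $b=j$. So $W$ is the only one of these intervals over which both $e_i$ and $e_j$ can act nontrivially, and $[e_i,e_j]=[y_i,y_j]$. In particular, for each $i\neq1$,
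$$x_i=[y_i,s]=[e_i,e_1]\in E'.\qedhere$$
\end{proof}

\begin{defn}
Apply Lemma \ref{encoding} to $\mathcal{X}=\mathcal{F}\cup K\cup\Lambda$, and let $e$ and $E$ be as in its conclusion. We define
$$G=\langle b_0,\ldots,b_n,t,e,\tau\rangle<\HH.$$
\end{defn}

By construction, $G$ contains $\mathcal{F}$, $K$ and $\Lambda$.

\begin{lem}\label{generators}
$G$ is generated by the $n+2$ elements $b_0e,\ b_1\tau,\ b_2,\ldots,b_n,\ t$.
\end{lem}

\begin{proof}
Let $G_0$ be the subgroup that they generate. The elements $b_0,b_1$ commute with each other and with $E$, so $\langle b_0e,b_1\tau\rangle'=E'$. Hence $G_0$ contains $t^met^{-m}$ and $t^m\tau t^{-m}$. As $t\in G_0$, it contains $e$ and $\tau$, and therefore also $b_0$ and $b_1$.
\end{proof}

\begin{lem}\label{orbits}
For each $(\omega,z)\in Y$ there is a $g\in G$ such that $g_\omega(z)\in I$. Moreover, $G$ has no global fixed point in $Y$.
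\end{lem}

\begin{proof}
We work in the line $\{\omega\}\times\R$. Let $I_k=I+k$, which is the copy of $I$ in $(k,k+1)$. For each $k\in\Z$, some coordinate $\omega_k^j$ is nonzero. Powers of the corresponding $b_j$ can move any point of $(k-\frac14,k+\frac14)$ to either side of $k$. Also, any point of $(k,k+1)$ is moved into $I_k$ by a power of $t$. So every orbit meets some $I_k$.

Starting in $I_k$, we can use $K$ to reach either side of the midpoint. A negative power of $t$ then brings us within $\frac14$ of the endpoint of $(k,k+1)$ on that side. A power of some $b_j$ takes us across this endpoint, and a positive power of $t$ takes us into $I_{k-1}$ or $I_{k+1}$, as desired. So every orbit meets every $I_k$, which proves both assertions.
\end{proof}

\subsection{The proof of Theorems \ref{main1} and \ref{main2}}

Simplicity rests on the following statement.

\begin{prop}\label{mainprop}
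Every nontrivial normal subgroup of $G$ contains $K$.
\end{prop}

We first deduce the two theorems from it.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Let $N$ be a nontrivial normal subgroup of $G$, so that $K\leq N$. The group $t^mEt^{-m}$ is supported in $\widetilde L$, where $L=t^m(\overline U)$ is a compact subinterval of $I$. Some element of $K$ moves $L$ off itself inside $I$, and hence moves $\widetilde L$ off itself. By Lemma \ref{doublecomm} and normality, $E'\leq N$. So $N$ contains $t^met^{-m}$, $t^m\tau t^{-m}$ and $\mathcal{F}$. Using normality again, together with Lemma \ref{fragments}, we see that $N$ contains $e,\tau,b_0,\ldots,b_n$ and $t$. Thus $N=G$, and $G$ is simple.

By Lemmas \ref{basic} and \ref{orbits}, each action $g\mapsto g_\omega$ of $G$ on $\R$ is faithful and has no global fixed point. In particular, $G$ is isomorphic to a subgroup of $\Homeo(\R)$. By Proposition \ref{fixedpoint}, any $r-1=n+1$ elements of $G$ have a common fixed point in one of these actions. This proves Theorem \ref{main2}, and it shows that $n+1$ elements cannot generate $G$. By Lemma \ref{generators}, the rank of $G$ is exactly $n+2=r$. Since $\Lambda\leq G$, Theorem \ref{main1} follows.
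\end{proof}

For the proof of Proposition \ref{mainprop}, we fix a nontrivial normal subgroup $N$ of $G$ and write $N_I=N\cap\HH(I)$. This subgroup is normalized by $K$, and each of its elements preserves $\{\omega\}\times I$ for every $\omega$. We first show that $N_I$ acts nontrivially on each of these intervals.

\begin{lem}\label{local}
For each $\omega\in\Omega$ there is an $h\in N_I$ such that $h_\omega$ moves a point of $I$.
\end{lem}

\begin{proof}
Let $f\in N\setminus\{id\}$. By Lemma \ref{basic}, the homeomorphism $f_\omega$ is nontrivial and has a fixed point. So it has a fixed point $z$ that is a limit of points that it moves. By Lemma \ref{orbits}, after replacing $f$ with a conjugate we may assume that $z\in I$. Then there is a $y\in I$ with $f_\omega(y)\in I\setminus\{y\}$.

Choose $\epsilon>0$ such that $(y-2\epsilon,y+2\epsilon)\subset I$. Using part $(1)$ of Lemma \ref{basic}, choose an open interval $L$ with $y\in L\subset(y-\epsilon,y+\epsilon)$ that is short enough to satisfy the following.
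\begin{enumerate}
\item $f_\omega(L)\subset I\setminus L$.
\item For every $\omega'\in\Omega$, the image under $f_{\omega'}^{-1}$ of each component of $\pm L+2\Z$ has length less than $\epsilon$.
\end{enumerate}
Let $a,b\in K_L$ be elements that do not commute, and put
$$c=f^{-1}b^{-1}f\qquad\qquad h=[a,bc].$$
Since $bc\in N$, we have $h\in N$.

The element $c$ preserves each interval described in $(2)$ and fixes all other points. So $|\delta_c|<\epsilon$ everywhere, which gives $c(\widetilde L)\subset\widetilde I$ and hence $bc(\widetilde L)\subset\widetilde I$. As $h$ is the product of $a$ and $(bc)a^{-1}(bc)^{-1}$, it is supported in $\widetilde L\cup bc(\widetilde L)$. Therefore $h\in N_I$.

By $(1)$, the element $c$ fixes $\{\omega\}\times L$ pointwise. The elements $a$ and $b$ preserve this interval, so on it $h$ agrees with $[a,b]$, which is nontrivial.
\end{proof}

An element given by Lemma \ref{local} may move points in opposite directions on different lines. One more commutator removes this difficulty.

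\begin{lem}\label{advance}
There is a $g\in N_I$ such that $g_\omega(\frac12)>\frac12$ for all $\omega\in\Omega$.
\end{lem}

\begin{proof}
Consider the set
$$\Sigma=\{g\in N_I\mid g_{\omega}(\tfrac12)\geq\tfrac12\text{ for all }\omega\in\Omega\}.$$
By monotonicity, $\Sigma$ is closed under products. Moreover, for each $\omega$, the inequality is strict for a product of elements of $\Sigma$ as soon as it is strict for one of the factors. Strict inequality is an open condition on $\omega$, and $\Omega$ is compact. So it suffices to find, for a given $\omega$, some $g\in\Sigma$ with $g_\omega(\frac12)>\frac12$.

Let $h$ be given by Lemma \ref{local}. The $K$-orbit of $\frac12$ is dense in $I$. So after conjugating $h$ by an element of $K$, and inverting it if necessary, we may assume that $y=h_\omega^{-1}(\frac12)<\frac12$. Choose $p\in K_L$, where $L=I\cap(0,\frac12)$, that moves $y$ to the right and moves no point of $I$ to the left. Let $g=[h,p]\in N_I$. Since $p$ fixes $\frac12$, for every $\omega'\in\Omega$ we have
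$$g_{\omega'}(\tfrac12)=h_{\omega'}\big(p\big(h_{\omega'}^{-1}(\tfrac12)\big)\big)\geq\tfrac12,$$
and the inequality is strict for $\omega'=\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Let $g$ be given by Lemma \ref{advance}. By compactness of $\Omega$, there is an open interval $L\subset I$ containing $\frac12$ such that $g_\omega(L)\cap L=\emptyset$ for all $\omega$. Since $g$ preserves $\Omega\times I$ and commutes with $T$ and $\rho$, it follows that $g(\widetilde L)\cap\widetilde L=\emptyset$. By Lemma \ref{doublecomm}, $N$ contains the nontrivial group $K_L'$. As $K$ is simple, we conclude that $K\leq N$.
\end{proof}

\begin{remark}
The lower bound applies to every subgroup of $\HH$ without a global fixed point, whether or not it is simple. So $r$ is the least rank of any such subgroup, and $G$ attains it.
\end{remark}

\end{document}
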